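\documentclass{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{thm*}{Theorem}

\DeclareMathOperator{\isom}{isom}
\DeclareMathOperator{\coas}{coas}
\DeclareMathOperator{\id}{id}
\newcommand{\Det}{\textnormal{\textsc{Det}}}
\newcommand{\Pic}{\textnormal{\textsc{Pic}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{On the Universal Property of Multi-Determinant Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
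\maketitle

\begin{abstract}
We give a short proof of the theorem of Aldrovandi and Lester that multi-determinant functors on triangulated categories correspond to multiexact functors on their Picard groupoids of virtual objects. The proof rests on the observation that the virtual objects of a triangulated category can be taken to be the objects of the category itself. A multi-determinant then has a unique extension in each variable separately, and one lemma, applied twice, shows that the extensions are compatible. No induction, internal Hom or cubical complex is needed. The correspondence obtained is an isomorphism of groupoids, and it is strictly functorial.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In \cite{Del87}, Deligne attached to an exact category a Picard groupoid of \emph{virtual objects,} through which every determinant functor factors. Breuning \cite{Bre11} did the same for a small triangulated category $\cT$: he constructed a determinant functor $\det\colon\cT\to V(\cT)$ which induces, for every Picard groupoid $\cP$, an equivalence
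\begin{equation*}
  \Pic(V(\cT);\cP)\simeq\Det(\cT;\cP)\,.
\end{equation*}
Explicit models of $V(\cT)$ were given by Muro, Tonks and Witte \cite{MTW15}. For Waldhausen categories, Muro and Tonks \cite{MT07} described the products that a biexact functor induces on models of this kind.

In order to treat tensor triangulated categories, Aldrovandi and Lester \cite{AL23} introduced determinant functors of several variables. Their main result \cite[Theorem 4.1 and Corollary 4.2]{AL23} is the first assertion below. We give a new proof of it, which also yields the second.

\begin{thm*}[Theorem \ref{main}]
  For small triangulated categories $\cT_0,\dots,\cT_n$ and a Picard groupoid $\cP$, restriction along the universal determinant functors is an equivalence
  \begin{equation*}
    \Pic(V(\cT_0),\dots,V(\cT_n);\cP)\longrightarrow\Det(\cT_0,\dots,\cT_n;\cP)
  \end{equation*}
  from multiexact functors to multi-determinant functors. The $V(\cT_i)$ can be chosen, independently of $\cP$, so that it is an isomorphism of groupoids.
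\end{thm*}

The proof in \cite{AL23}, the only earlier one we know of, is by induction on $n$. It regards a multi-determinant as a determinant on $\cT_0$ with values in a groupoid of functors of the other variables. This requires sums of multi-determinants, which are obtained from a second, cubical, description of them. It also requires the closedness of the multicategory of Picard groupoids, which is quoted. (For the Picard groupoid of functors of one variable, see \cite{Sch08}.) Finally, the inductive hypothesis provides extensions only up to isomorphism, and these isomorphisms have to be followed through sums and composites.

We avoid all three steps. Since $\det(\Sigma x)$ is an inverse of $\det(x)$, the functor $\det$ is essentially surjective, so we may take it to be the identity on objects. A determinant functor then extends to $V(\cT)$ in exactly one way. In several variables there is thus nothing to construct: the extension of $D$ has the same values as $D$ on objects, and its structure in each variable is forced. It remains to see that the structures in any two variables commute. The universal property in \emph{one} variable says that whatever commutes with the structure coming from $\cT_j$ commutes with that coming from $V(\cT_j)$. Using this once for each of the two variables ends the proof. The only results we quote for it are the one-variable universal property and elementary facts on monoidal categories.

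Several ingredients have antecedents. That every class in $K_0(\cT)$ is the class of an object is classical. Reading a structure map in one variable as a morphism of determinants in another is taken from \cite[Proposition 4.8]{AL23}. Checking compatibilities on pairs of generators is the method of \cite[\S 2]{MT07}, and the principle that it suffices to commute with generating operations is familiar from commutative algebraic theories (cf.\ \cite{Lin66}). Our contribution is to make the universal property strict by the choice of model, so that this principle proves the whole theorem.

The paper is arranged as follows. Section \ref{sec:background} fixes conventions. Section \ref{sec:multi} recalls multi-determinant functors and restates their axioms as a single commutation rule. Section \ref{sec:universal} contains the proof of the theorem, followed by its functoriality. In Section \ref{sec:tensor} we recover the categorical ring of a tensor triangulated category.

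\section{Background}
\label{sec:background}

All triangulated categories are small. We follow the notation of \cite{AL23}.

\subsection{Picard Groupoids}

A \emph{Picard groupoid} is a symmetric monoidal groupoid $(\cP,+,0)$ in which every object is invertible. We write
\begin{equation*}
  \coas_{a,b,c,d}\colon (a+b)+(c+d)\longrightarrow(a+c)+(b+d)
\end{equation*}
for the canonical isomorphism. Its inverse is $\coas_{a,c,b,d}$.

A \emph{morphism} $f\colon\cV\to\cP$ of Picard groupoids is a symmetric monoidal functor, with constraint $\mu\colon f(a)+f(b)\to f(a+b)$. As in \cite[\S 2.2]{Bre11}, we omit unit constraints, which are determined by $\mu$. Morphisms and monoidal natural transformations form a groupoid $\Pic(\cV;\cP)$.

The pointwise sum of two morphisms $f,g\colon\cV\to\cP$ is a morphism, with constraint
\begin{equation}
  \label{eq:sum}
  \mu^{f+g}=(\mu^f+\mu^g)\circ\coas\,.
\end{equation}
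Indeed, it is the composite of $(f,g)\colon\cV\to\cP\times\cP$ with $+\colon\cP\times\cP\to\cP$. The latter is symmetric monoidal with constraint $\coas$ by the coherence theorem \cite[XI.1]{ML98}, since each axiom compares two canonical isomorphisms between sums of distinct letters.

\subsection{Determinant Functors}

\begin{defn}[\cite{Bre11}]
  A \emph{determinant functor} $D\colon\cT\to\cP$ is a functor on the groupoid $\isom(\cT)$ of isomorphisms of $\cT$, with an arrow $D(\Delta)\colon D(z)+D(x)\to D(y)$ for each distinguished triangle $\Delta\colon x\to y\to z\to\Sigma x$. These \emph{additivity data} are natural in isomorphisms of triangles and satisfy:
  \begin{enumerate}
  \item \emph{(Commutativity)} The arrows attached to the split triangles $x\to x\oplus y\to y$ and $y\to x\oplus y\to x$ differ by the symmetry of $\cP$.
  \item \emph{(Associativity)} For an octahedron with triangles $x\to y\to z'$, $x\to z\to y'$, $y\to z\to x'$ and $z'\to y'\to x'$, the two resulting arrows $D(x')+D(z')+D(x)\to D(z)$ agree up to the associator of $\cP$.
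  \end{enumerate}
  A \emph{morphism} of determinant functors is a natural transformation commuting with the additivity data. The resulting groupoid is $\Det(\cT;\cP)$.
\end{defn}

If $D\colon\cT\to\cV$ is a determinant functor and $f\colon\cV\to\cP$ is a morphism, then $f\circ D$ is a determinant functor with additivity data
\begin{equation}
  \label{eq:restriction}
  (f\circ D)(\Delta)=f(D(\Delta))\circ\mu^f\,.
\end{equation}

\begin{defn}
  A determinant functor $\det\colon\cT\to V(\cT)$ is \emph{universal} if, for every Picard groupoid $\cP$, the functor $\det^\ast\colon\Pic(V(\cT);\cP)\to\Det(\cT;\cP)$, $f\mapsto f\circ\det$, is an equivalence.
\end{defn}

This is Breuning's definition, and \cite[Definition 2.2]{AL23} spells out the same condition. Every small triangulated category has a universal determinant functor \cite[\S 4]{Bre11}.

\section{Multi-determinant Functors}
\label{sec:multi}

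When displaying a function of several variables, we leave out those that are held fixed.

\subsection{Definitions}

\begin{defn}[{\cite[Definitions 3.2 and 3.3]{AL23}}]
  A \emph{multi-determinant functor} is a functor $D\colon\isom(\cT_0)\times\dots\times\isom(\cT_n)\to\cP$, with additivity data making it a determinant functor in each variable, such that:
  \begin{enumerate}
  \item \emph{(Triangle-Function Axiom)} The additivity data in each variable are natural in the other variables.
  \item \emph{(Two Triangles Axiom)} For distinguished triangles $x\to y\to z$ in $\cT_i$ and $x'\to y'\to z'$ in $\cT_j$, $i\neq j$, the following diagram of additivity data commutes:
  \begin{equation}
    \label{eq:two_triangles}
    \begin{tikzcd}[column sep=small]
      (D(z,z')+D(x,z'))+(D(z,x')+D(x,x')) \ar[r] \ar[dd,"\coas"'] & D(y,z')+D(y,x') \ar[d]\\
      & D(y,y')\\
      (D(z,z')+D(z,x'))+(D(x,z')+D(x,x')) \ar[r] & D(z,y')+D(x,y') \ar[u]
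    \end{tikzcd}
  \end{equation}
  \end{enumerate}
  A \emph{morphism} is a natural transformation commuting with the additivity data in each variable. The resulting groupoid is $\Det(\cT_0,\dots,\cT_n;\cP)$.
\end{defn}

\begin{defn}[{\cite[Definition 2.6]{AL23}}]
  A \emph{multiexact functor} of Picard groupoids is a functor $d\colon\cV_0\times\dots\times\cV_n\to\cP$ with constraints making it symmetric monoidal in each variable. The constraints are natural in all variables and satisfy \eqref{eq:two_triangles} with $y=z+x$ and $y'=z'+x'$. A \emph{morphism} is a natural transformation that is monoidal in each variable. The resulting groupoid is $\Pic(\cV_0,\dots,\cV_n;\cP)$.
\end{defn}

\begin{rmk}
  \label{substitution}
  Multiexact functors can be composed, and they make Picard groupoids into a groupoid enriched multicategory $\Pic$ (see \cite{Ald15,AL23}). For Theorem \ref{main} we only substitute ordinary morphisms $e_i\colon\cV'_i\to\cV_i$ into a multiexact $d$. The constraint of $d\circ e$ in the $i$-th variable is that of $d$ followed by $d(\mu^{e_i})$, and the axioms follow from those of $d$ by naturality. If the $e_i$ are equivalences, then so is $d\mapsto d\circ e$. Indeed, substitute monoidal quasi-inverses $e'_i$, and apply $d$ to the monoidal isomorphisms $e_ie'_i\cong\id$ and $e'_ie_i\cong\id$.
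\end{rmk}

\subsection{The Axioms as a Commutation Rule}

Let $\cA$ be either a triangulated category or a Picard groupoid. By an \emph{additive map} $\cA\to\cP$ we mean a determinant functor in the first case and a morphism of Picard groupoids in the second.

\begin{defn}
  An \emph{operation} of $\cA$ has one or two inputs $x_k$ and an output $y$. A \emph{unary} operation is an isomorphism $x_1\to y$. A \emph{binary} operation is a distinguished triangle $x_2\to y\to x_1\to\Sigma x_2$ if $\cA$ is triangulated, and a pair $(x_1,x_2)$, with $y=x_1+x_2$, if $\cA$ is a Picard groupoid.
\end{defn}

An additive map $F$ is given by its values on objects and by the arrows
\begin{equation*}
  F(\omega)\colon\sum_k F(x_k)\longrightarrow F(y)
\end{equation*}
that it attaches to the operations $\omega$; for a pair $(x_1,x_2)$ this arrow is $\mu$. A morphism of additive maps $F\Rightarrow G$ is precisely a family of arrows $\theta_x\colon F(x)\to G(x)$ such that
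\begin{equation}
  \label{eq:morphism}
  G(\omega)\circ\sum_k\theta_{x_k}=\theta_y\circ F(\omega)\qquad\text{for every operation }\omega\,.
\end{equation}

\begin{defn}
  A \emph{separately additive map} $F\colon(\cA_0,\dots,\cA_n)\to\cP$ is a function from tuples of objects to objects of $\cP$, with a structure of additive map on each function obtained by fixing all variables but one. No relation between these structures is imposed. A \emph{morphism} is a family of arrows, indexed by the tuples of objects, which satisfies \eqref{eq:morphism} in each variable.

  Let $\omega$ be an operation in the $i$-th variable, with inputs $x_k$ and output $y$. Let $\omega'$ be one in the $j$-th variable, $j\neq i$, with inputs $x'_l$ and output $y'$. They \emph{commute} under $F$ if, for all values of the other variables,
  \begin{equation}
    \label{eq:commute}
    F(y,\omega')\circ\sum_l F(\omega,x'_l)=F(\omega,y')\circ\Bigl(\sum_k F(x_k,\omega')\Bigr)\circ\tau\,.
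  \end{equation}
  Here $\tau\colon\sum_l\sum_kF(x_k,x'_l)\to\sum_k\sum_lF(x_k,x'_l)$ is $\coas$ if both operations are binary, and the identity otherwise.
\end{defn}

Exchanging $\omega$ and $\omega'$ replaces $\tau$ by $\tau^{-1}$. Hence \emph{commutation is a symmetric relation.}

\begin{prop}
  \label{reformulation}
  Multi-determinant functors, and likewise multiexact functors of Picard groupoids, form the full subgroupoid of those separately additive maps under which any two operations in different variables commute.
\end{prop}

\begin{proof}
  For two unary operations, \eqref{eq:commute} is the condition for the partial functors to come from a functor on the product, which is then unique (cf.\ \cite[II.3]{ML98}). For a unary and a binary operation, it is the naturality of the additivity data, or constraints, in the other variables. For two binary operations it is \eqref{eq:two_triangles}. The morphisms agree because naturality can be checked in each variable separately.
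\end{proof}

\section{Universal Multi-determinant Functors}
\label{sec:universal}

Given universal determinant functors $\det\colon\cT_i\to V(\cT_i)$, we write $d\circ\det$ for the result of substituting them into the variables of $d$, with additivity data \eqref{eq:restriction}.

\begin{thm}
  \label{main}
  For any small triangulated categories $\cT_0,\dots,\cT_n$, any choice of universal determinant functors on them, and any Picard groupoid $\cP$, the assignment $d\mapsto d\circ\det$ defines an equivalence
  \begin{equation*}
    {\det}^\ast\colon\Pic(V(\cT_0),\dots,V(\cT_n);\cP)\longrightarrow\Det(\cT_0,\dots,\cT_n;\cP)\,.
  \end{equation*}
  The universal determinant functors can be chosen to be the identity on objects, and then $\det^\ast$ is an isomorphism of groupoids.
\end{thm}

In terms of factorizations, this is \cite[Theorem 4.1]{AL23}. The transformations in that statement are understood to respect the additive structures, as they must already for $n=0$.

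\begin{cor}
  For every multi-determinant functor $D$ there are a multiexact functor $d$ and a morphism $a\colon d\circ\det\Rightarrow D$. If $(g,\beta)$ is another such pair, then exactly one morphism $\gamma\colon d\Rightarrow g$ satisfies $a=\beta\circ(\gamma\ast\det)$.
\end{cor}

\begin{proof}
  The pair exists because $\det^\ast$ is essentially surjective, and $\gamma$ is the unique preimage of $\beta^{-1}\circ a$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The first two lemmas concern a single variable.

\begin{lemma}
  \label{same_objects}
  Every universal determinant functor $\det\colon\cT\to\cV$ has the form $e\circ\det'$, where $\det'\colon\cT\to\cV'$ is universal and is the identity on objects, and $e\colon\cV'\to\cV$ is an equivalence of Picard groupoids.
\end{lemma}

\begin{proof}
  Let $\mathcal{W}\subseteq\cV$ be the full subgroupoid of objects isomorphic to some $\det x$. The triangles $0\to0\to0$, $x\to x\oplus y\to y$ and $x\to0\to\Sigma x$ show that $\mathcal{W}$ contains $0$ and is closed under sums and inverses. So it is a Picard groupoid, and universality gives a morphism $f\colon\cV\to\mathcal{W}$ with $f\circ\det\cong\det$. By universality again, $\cV\to\mathcal{W}\subseteq\cV$ is isomorphic to the identity. Thus $\mathcal{W}=\cV$.

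  Let $\cV'$ have the objects of $\cT$, with $\cV'(x;y)=\cV(\det x;\det y)$. The functor $e\colon x\mapsto\det x$ is then an equivalence $\cV'\to\cV$. Transport the symmetric monoidal structure along it. As $e$ is fully faithful and symmetric monoidal, $\det$ lifts to a determinant functor $\det'$ which is the identity on objects, the arrow $\det'(\Delta)$ being defined by $e(\det'(\Delta))\circ\mu^e=\det(\Delta)$. It is universal because $e$ is an equivalence.
\end{proof}

\begin{lemma}
  \label{strict}
  Let $\det\colon\cT\to\cV$ be universal and the identity on objects.
  \begin{enumerate}
  \item[(a)] For morphisms $f,g\colon\cV\to\cP$, a family $\theta_x\colon f(x)\to g(x)$ is a monoidal natural transformation if and only if it is a morphism of determinant functors $f\circ\det\Rightarrow g\circ\det$.
  \item[(b)] Every determinant functor $D\colon\cT\to\cP$ is \emph{equal} to $f\circ\det$ for exactly one morphism $f$.
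  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) The functor $\det^\ast$ is fully faithful, and it does not change the family of components of a transformation.

  (b) Choose $g$ and $\alpha\colon g\circ\det\Rightarrow D$. Conjugate $g$ by $\alpha$: put $f(x)=D(x)$ and $f(\omega)=\alpha_y\circ g(\omega)\circ(\sum_k\alpha_{x_k})^{-1}$ for each operation $\omega$ of $\cV$. Then $f$ is a morphism of Picard groupoids and $\alpha\colon g\Rightarrow f$ is monoidal. So $\alpha$ is a morphism from $g\circ\det$ both to $f\circ\det$ and to $D$, and \eqref{eq:morphism} gives $f\circ\det=D$. If also $f'\circ\det=D$, then by (a) the identities form a monoidal natural transformation $f\Rightarrow f'$, that is, $f=f'$.
\end{proof}

Now suppose that each $\det\colon\cT_i\to\cV_i=V(\cT_i)$ is the identity on objects, and let $F$ be a separately additive map on $(\cV_0,\dots,\cV_n)$. Restricting its partial maps gives a separately additive map $F\circ\det$ on $(\cT_0,\dots,\cT_n)$, with the same values on objects. So in the $i$-th variable $F$ attaches arrows both to the operations of $\cV_i$ and, through $F\circ\det$, to those of $\cT_i$. Equation \eqref{eq:commute} makes sense for operations of either kind.

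\begin{lemma}
  \label{key}
  Let $\omega$ be an operation of $\cT_i$ or of $\cV_i$, and let $j\neq i$. Under $F$, the operation $\omega$ commutes with all operations of $\cT_j$ if and only if it commutes with all operations of $\cV_j$.
\end{lemma}

\begin{proof}
  Fix the variables other than the $i$-th and the $j$-th, and let $\omega$ have inputs $x_k$ and output $y$. Consider the two morphisms $\cV_j\to\cP$ and the family of arrows between their values given by
  \begin{equation*}
    f=\sum_kF(x_k,-)\,,\qquad g=F(y,-)\,,\qquad\theta_t=F(\omega,t)\colon f(t)\to g(t)\,.
  \end{equation*}
  For an operation $\omega'$ of $\cV_j$, the definition \eqref{eq:sum} of the pointwise sum gives
  \begin{equation*}
    f(\omega')=\Bigl(\sum_kF(x_k,\omega')\Bigr)\circ\tau\,.
  \end{equation*}
  The same formula holds for an operation $\omega'$ of $\cT_j$, with $f\circ\det$ on the left. This is clear for an isomorphism. For a triangle it follows from \eqref{eq:restriction} and the functoriality of $+$:
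  \begin{equation*}
    f(\det\omega')\circ\mu^f
    =\Bigl(\sum_kF(x_k,\det\omega')\circ\mu^{F(x_k,-)}\Bigr)\circ\tau
    =\Bigl(\sum_kF(x_k,\omega')\Bigr)\circ\tau\,.
  \end{equation*}
  In both cases, therefore, \eqref{eq:commute} reads
  \begin{equation*}
    g(\omega')\circ\sum_l\theta_{x'_l}=\theta_{y'}\circ f(\omega')\,,
  \end{equation*}
  which is \eqref{eq:morphism}. It holds for all operations of $\cT_j$ exactly when $\theta$ is a morphism $f\circ\det\Rightarrow g\circ\det$. It holds for all operations of $\cV_j$ exactly when $\theta$ is a monoidal natural transformation $f\Rightarrow g$. These conditions are equivalent by Lemma \ref{strict}(a).
\end{proof}

\begin{proof}[End of proof of Theorem \ref{main}]
  Suppose first that each $\det$ is the identity on objects. Apply Lemma \ref{strict} to every partial map. It shows that $F\mapsto F\circ\det$ is bijective on separately additive maps, by (b), and on their morphisms, by (a). For $i\neq j$, Lemma \ref{key}, used once for each of the two variables, gives
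  \begin{align*}
    &\text{the operations of $\cT_i$ commute with those of $\cT_j$}\\
    \iff{}&\text{the operations of $\cT_i$ commute with those of $\cV_j$}\\
    \iff{}&\text{the operations of $\cV_i$ commute with those of $\cV_j$.}
  \end{align*}
  By Proposition \ref{reformulation}, $F\circ\det$ is a multi-determinant functor if and only if $F$ is multiexact. Hence $\det^\ast$ is well defined and is an isomorphism of groupoids.

  In general, write $\det=e_i\circ\det'$ as in Lemma \ref{same_objects}. Then $d\circ\det=(d\circ e)\circ\det'$, so $\det^\ast$ is the equivalence of Remark \ref{substitution} followed by the isomorphism just obtained.
\end{proof}

\subsection{Functoriality}

From now on, every universal determinant functor is the identity on objects.

Restriction along $\det$ commutes strictly with composition on the left, so the isomorphism of Theorem \ref{main} is 2-natural in $\cP$. The same is true if the target is a list $(\cP_1,\dots,\cP_m)$, as in the monoidal category $\Pic^\times$ of \cite{AL23}. A map to such a list consists of an indexing function and one multi-morphism for each of its fibers, and the theorem applies fiber by fiber.

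For the other variables, let $F\colon\cS_1\times\dots\times\cS_m\to\cT$ be a multiexact functor of triangulated categories \cite[Definition 2.9]{AL23}. In particular, $F$ is exact in each variable, with suspension isomorphisms natural in all variables. Exact functors preserve split triangles and octahedra, so $\det\circ F$ is a determinant functor in each variable. It satisfies the Triangle-Function Axiom, because an isomorphism in one variable induces isomorphisms of the triangles coming from another.

\begin{defn}
  We call $F$ \emph{admissible} if $\det\circ F$ also satisfies the Two Triangles Axiom. In that case $V(F)$ denotes the unique multiexact functor with $V(F)\circ\det=\det\circ F$.
\end{defn}

\begin{rmk}
  \label{verdier}
  The hypothesis used in \cite{AL23} is that $F$ \emph{admits a Verdier structure.} This means that the $3\times3$ diagram formed from any two triangles in different variables arises from three octahedra as in \cite[Proposition 1.1.11]{BBD82}; see \cite[Definitions 3.12 and 3.27]{AL23}. By \cite[Lemma 3.9]{Bre11}, for such a diagram and any determinant functor, adding up the four corners by rows and by columns gives the same arrow to the center, up to $\coas$. This is \eqref{eq:two_triangles}, so such functors are admissible. Breuning's lemma is used only for this comparison of hypotheses.
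\end{rmk}

\begin{thm}
  \label{functorial}
  Let $F_0,\dots,F_n$ be admissible functors with targets $\cT_0,\dots,\cT_n$.
  \begin{enumerate}
  \item[(a)] For every $d$ in $\Pic(V(\cT_0),\dots,V(\cT_n);\cP)$,
  \begin{equation*}
    (d\circ\det)\circ(F_0,\dots,F_n)=\bigl(d\circ(V(F_0),\dots,V(F_n))\bigr)\circ\det\,,
  \end{equation*}
  and likewise for morphisms. Thus multi-determinants pull back along admissible functors, and the isomorphism of Theorem \ref{main} commutes strictly with pullback.
  \item[(b)] Composites of admissible functors are admissible, and $V$ strictly preserves composites and identities.
  \item[(c)] If $\alpha\colon F\Rightarrow F'$ is a natural isomorphism of admissible functors compatible with the suspension isomorphisms, then the arrows $\det(\alpha_x)$ form a morphism $V(F)\Rightarrow V(F')$.
  \end{enumerate}
\end{thm}

\begin{proof}
  Substituting $\det\circ F_i=V(F_i)\circ\det$ into $d$ gives the equality in (a). Its right-hand side is a multi-determinant by Theorem \ref{main}. For (b), take $d=V(G)$ with $G$ admissible. Then (a) shows that $\det\circ\,G\circ(F_0,\dots,F_n)$ is a multi-determinant whose unique extension is $V(G)\circ(V(F_0),\dots,V(F_n))$. Uniqueness also gives $V(\id)=\id$. In (c), $\alpha$ induces isomorphisms of triangles in each variable, so the $\det(\alpha_x)$ form a morphism of multi-determinants. By Theorem \ref{main}, the same family is a morphism of their extensions.
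\end{proof}

\section{Tensor Triangulated Categories}
\label{sec:tensor}

A \emph{tensor triangulated category} is a triangulated category with a monoidal structure $(\otimes,\mathbf{1})$ such that $\otimes$ is biexact. As usual, the associator and unitors are taken to be compatible with the suspension isomorphisms. A \emph{categorical ring} is a Picard groupoid with a second monoidal structure whose product is biexact, and whose associator and unitors are morphisms of multiexact functors. We recover \cite[Theorem 5.9]{AL23} in an explicit form.

\begin{thm}
  Let $\cT$ be a tensor triangulated category whose tensor is admissible, for instance one that admits a Verdier structure. Then $V(\cT)$ is a categorical ring with unit $\mathbf{1}$ and product $x\odot y=x\otimes y$ on objects, and $\det$ is strictly monoidal for these products.
\end{thm}

\begin{proof}
  Put $\odot=V(\otimes)$. By Theorem \ref{functorial}(b), the two threefold products on $V(\cT)$ are obtained by applying $V$ to those on $\cT$. By Lemma \ref{strict}(b), $\mathbf{1}\odot-=V(\mathbf{1}\otimes-)$ and $-\odot\mathbf{1}=V(-\otimes\mathbf{1})$. So by Theorem \ref{functorial}(c), the images under $\det$ of the associator and unitors of $\cT$ are morphisms of multiexact functors. Finally, $\det(u)\odot\det(v)=\det(u\otimes v)$ for isomorphisms $u,v$, and every object of $V(\cT)$ is an object of $\cT$. Each pentagon and triangle diagram for $\odot$ is therefore the image under $\det$ of the corresponding diagram for $\otimes$, and so commutes.
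\end{proof}

\end{document}
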